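\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tc}{\mathbf{TC}}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\wrk}{\mathbf{wrk}}
\newcommand{\crk}{\mathbf{crk}}
\newcommand{\fw}{\operatorname{w}}
\newcommand{\fc}{\operatorname{c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ui}{[0,1]}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Motion Planning on Arbitrary Peano Curves]{Motion Planning on Arbitrary One-Dimensional Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazas and Pave\v si\'c computed the topological complexity, defined by closed filtrations, of $\fw$-stable one-dimensional Peano continua, except in one case where they conjectured the value. We prove their conjecture, together with its analogue for every sequential topological complexity. We then remove the stability hypothesis and give formulas for $\cat(X)$ and $\tc(X)$ that hold for every one-dimensional Peano continuum $X$. Examples show that in this generality neither the wildness rank nor a count of simple closed curves determines the answer.
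\end{abstract}

\maketitle

\section{Introduction}

How many continuous rules are needed to navigate a curve that has arbitrarily small loops? Farber's topological complexity \cite{Farber} requires the rules to have open domains, and it is infinite for such a curve. Brazas and Pave\v si\'c \cite{BP} showed that the question has an interesting answer when the domains are the successive differences of a closed filtration. We use their definitions of the topological complexity $\tc(X)$ and the Lusternik-Schnirelmann category $\cat(X)$. We treat Rudyak's sequential complexities $\tc_r(X)$ \cite{Rudyak} in the same way, so that $\tc_2=\tc$.

The \emph{wild set} $\fw(X)$ consists of the points all of whose neighborhoods contain a loop that is essential in $X$. The \emph{wildness rank} $\wrk(X)$ is the least $n$ for which the iterate $\fw^n(X)$ is empty, and $X$ is \emph{$\fw$-stable} if all the iterates are locally path-connected. For a $\fw$-stable one-dimensional Peano continuum of rank $n$, Theorems 1.1 and 1.2 of \cite{BP} determine $\cat(X)$ and $\tc(X)$ with one exception. If $\fw^{n-1}(X)$ contains exactly one simple closed curve, they give $\tc(X)\in\{2n-1,2n\}$. The smaller value is conjectured in \cite{BP} and verified there in two examples. The case $r=2$ of our first theorem proves this conjecture.

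\begin{theorem}\label{thmstable}
Let $X$ be a $\fw$-stable one-dimensional Peano continuum of finite wildness rank $n$. For every $r\ge2$,
\[\tc_r(X)=\begin{cases}
rn-r & \text{if $\fw^{n-1}(X)$ contains no simple closed curve,}\\
rn-1 & \text{if it contains exactly one,}\\
rn & \text{if it contains more than one.}
\end{cases}\]
\end{theorem}

Stability is a strong restriction, since every compact metric space of dimension at most one is the wild set of a one-dimensional Peano continuum \cite[Theorem 1.2]{BM}. Without it, exact values are obtained in \cite{BP} when $\fw(X)$ is zero-dimensional or lies in a dendrite, and when $\wrk(X)=\infty$. To treat all spaces we replace the wild set by a larger set.

A subset of $X$ is \emph{categorical} if its inclusion in $X$ is null-homotopic. For closed $A\subseteq X$, let the \emph{critical set} $\fc(A)$ consist of the points of $A$ that have no categorical neighborhood in $A$. The \emph{critical rank} $\crk(X)$ is the least $n$ with $\fc^n(X)=\emptyset$, or $\infty$ if there is none. When $\crk(X)=n<\infty$, we call $K=\fc^{n-1}(X)$ the \emph{nucleus} of $X$. For $\fw$-stable spaces, $\fc^k(X)=\fw^k(X)$ for all $k$.

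\begin{theorem}\label{thmcat}
Let $X$ be any one-dimensional Peano continuum. If $\crk(X)=\infty$, then $\cat(X)$ and all $\tc_r(X)$ are infinite. If $\crk(X)=n<\infty$, then
\[\cat(X)=\begin{cases}
n-1 & \text{if the nucleus is categorical,}\\
n & \text{otherwise.}
\end{cases}\]
\end{theorem}

\begin{theorem}\label{thmtc}
Let $X$ be any one-dimensional Peano continuum of finite critical rank $n$, with nucleus $K$. Then
\[\tc(X)=2n-2+\tc_X(K\times K).\]
The relative complexity $\tc_X(K\times K)$ is $0$, $1$ or $2$, and it is $0$ exactly when $K$ is categorical.
\end{theorem}

We can also decide between the values $1$ and $2$, except for one type of nucleus. Call a compactum $K$ a \emph{uniform forest} if it contains no simple closed curve, all its subcontinua are arcwise connected, and for each $\varepsilon>0$ there is an $N$ such that every arc in $K$ is a union of at most $N$ subarcs of diameter at most $\varepsilon$.

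\begin{theorem}\label{thmnucleus}
In Theorem \ref{thmtc}, suppose that $K$ is not a uniform forest. Then
\[\tc(X)=\begin{cases}
2n-1 & \text{if $K$ deforms in $X$ into a simple closed curve $C\subseteq K$,}\\
2n & \text{otherwise.}
\end{cases}\]
\end{theorem}

Uniform forests have to be excluded here. Example \ref{exzigzag} has $n=2$ and $\tc(X)=3$, although every component of its nucleus is an arc. For non-categorical uniform forests we have no criterion more explicit than Theorem \ref{thmtc}. Example \ref{exunstable} shows that Theorem \ref{thmstable} is false without stability, and that a space of wildness rank $2$ can have infinite category.

Section 2 restates the definitions in terms of semicontinuous functions, and Section 3 collects the facts we need about one-dimensional spaces. We prove Theorem \ref{thmcat} in Section 4 and Theorems \ref{thmstable} and \ref{thmtc} in Section 5. Section 6 contains the proof of Theorem \ref{thmnucleus} and the examples.

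\section{Gradings, LS-category and topological complexity}

All spaces are separable and metrizable. From now on $X$ is a one-dimensional Peano continuum with metric $d$, and $S^1=\bbr/\mathbb Z$. A set $A\subseteq X^r$, $r\ge2$, \emph{admits a motion plan} if the projections $p_1,\dots,p_r\colon A\to X$ are all homotopic. For $r=2$ this means that there is a continuous family of paths $s(x,y)$ in $X$ from $x$ to $y$, where $(x,y)\in A$. Being categorical and admitting a motion plan both pass to subsets and to topological sums. A product of categorical sets admits a motion plan.

\begin{definition}
A \emph{grading of length $m$} of a space $A$ is a lower semicontinuous function $\lambda\colon A\to\{0,\dots,m\}$. Its \emph{levels} are the sets $\lambda^{-1}(j)$. For $A\subseteq X$, let $\cat_X(A)$ be the least length of a grading of $A$ with categorical levels. For $A\subseteq X^r$, let $\tc_X(A)$ be the least length of a grading of $A$ whose levels admit motion plans. The value is $\infty$ if there is no such grading. We put $\cat(X)=\cat_X(X)$ and $\tc_r(X)=\tc_X(X^r)$.
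\end{definition}

Gradings correspond to closed filtrations by $F_j=\{\lambda\le j\}$, so this agrees with \cite[Section 2]{BP}. The next lemma is the principle behind the product inequalities proved there.

\begin{lemma}\label{lemsum}
Let $\lambda_1,\dots,\lambda_k$ be gradings of $A$. Then $\lambda_1+\dots+\lambda_k$ is a grading, and each of its levels is a topological sum of sets of the form $\lambda_1^{-1}(j_1)\cap\dots\cap\lambda_k^{-1}(j_k)$.
\end{lemma}

\begin{proof}
On the level where the sum is $j$, the function $\lambda_i=j-\sum_{l\ne i}\lambda_l$ is upper as well as lower semicontinuous. Hence it is locally constant there.
\end{proof}

Applying the lemma to the functions $\lambda\circ p_i$, where $\lambda$ is a grading of $X$ with categorical levels, we obtain
\begin{equation}\label{eqproduct}
\tc_r(X)\le r\,\cat(X).
\end{equation}

\section{One-dimensional spaces and critical sets}

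We use the basic theorems of dimension theory \cite{Engelking} and continuum theory \cite{Nadler}. The empty set counts as zero-dimensional and a point counts as a continuum. Our main tool is Kuratowski's extension theorem.

\begin{theorem}[{\cite[\S53.IV]{Kuratowski}}]\label{thmext}
Let $P$ be path-connected and locally path-connected. If $A$ is closed in $Y$ and $\dim(Y\setminus A)\le1$, then every map $A\to P$ extends over $Y$.
\end{theorem}

In particular, maps from closed subsets of $X$ to $S^1$ extend over $X$. Hence every simple closed curve in $X$ is essential.

\begin{lemma}\label{lemzero}
Let $A$ be closed in $B$, and let $B\setminus A$ be zero-dimensional.
\begin{enumerate}
\item Two maps $B\to X$ that are homotopic on $A$ are homotopic.
\item If $A\neq\emptyset$, then $A$ is a retract of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{thmext} to the closed subset $(B\times\{0,1\})\cup(A\times\ui)$ of $B\times\ui$. Statement (2) is classical. Fix a metric, partition $B\setminus A$ into open sets $P$ with $d(P,A)>0$ and $\diam P\le d(P,A)$, and send each $P$ to a point of $A$ within $2d(P,A)$ of it.
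\end{proof}

Taking $A=\emptyset$ in (1), we see that zero-dimensional subsets of $X$ are categorical (compare \cite{Srinivasan}).

\begin{lemma}\label{lemcut}
Let $\mathcal U$ be an open cover of a space $Y$ with $\dim Y\le1$. There is a closed zero-dimensional set $Z\subseteq Y$ such that $Y\setminus Z$ is a disjoint union of open sets, each contained in a member of $\mathcal U$.
\end{lemma}

\begin{proof}
Choose a locally finite open refinement $V_1,V_2,\dots$ whose members have zero-dimensional boundaries. Take $Z=\bigcup_i\partial V_i$ and the open sets $V_i\setminus(Z\cup\bigcup_{j<i}\ov{V_j})$.
\end{proof}

The next statement combines the cut wire theorem \cite[5.2]{Nadler} with Tietze's theorem.

\begin{lemma}\label{lemwire}
Let $F,P_0,P_1$ be closed subsets of a compactum $Y$, with $P_0\cap P_1=\emptyset$. If no continuum in $F$ meets both $P_0$ and $P_1$, then there is a map $Y\to\ui$ that is $0$ on $P_0$, is $1$ on $P_1$, and takes only the values $0$ and $1$ on $F$.
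\end{lemma}

A motion plan over a continuum forces the existence of paths in its projections. The proof is a variation on the reduction of paths in one-dimensional spaces \cite{CC}.

\begin{lemma}\label{lemproj}
Let $B\subseteq X\times X$ be a continuum with a motion plan $s$, and suppose that $M=p_1(B)$ and $M'=p_2(B)$ are disjoint. For $z_0,z_1\in B$ there are paths $\alpha_0,\alpha_1$ in $M$ such that $\alpha_i(0)=p_1(z_i)$, $\alpha_0(1)=\alpha_1(1)$, and
\[\diam\alpha_i(J)\le\diam s(z_i)(J)\quad\text{for every interval }J\subseteq\ui.\]
\end{lemma}

\begin{proof}
Let $0<\eta<d(M,M')/2$. There are a finite graph $G$ and maps $\pi\colon X\to G$ and $\iota\colon G\to X$ such that $\iota\pi$ is $\eta$-close to the identity. Indeed, take the nerve of a fine open cover without triple intersections, and send its edges to small paths. The continuum $H=\pi(M)$ misses $\pi(M')$, and after subdivision it is a subgraph.

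For $z\in B$, lift $\pi\circ s(z)$ to a path $\gamma$ in the universal covering tree of $G$. This path starts in a component $\widetilde H$ of the preimage of $H$ and ends outside it. Let $\tilde u$ be the point of the subtree $\widetilde H$ nearest to $\gamma(1)$. Its image $u(z)\in H$ does not depend on the lift. Nearby points $z$ have nearby lifts starting in the same $\widetilde H$, and the nearest point projection is locally constant outside $\widetilde H$. So $u$ is locally constant on $B$, and hence constant.

Order the segment $\Sigma=[\gamma(0),\tilde u]\subseteq\widetilde H$ from $\gamma(0)$ to $\tilde u$. Let $\rho$ be the nearest point retraction onto $\Sigma$, and put $\beta(t)=\max_{t'\le t}\rho\gamma(t')$. Then $\beta$ is a path from $\gamma(0)$ to $\tilde u$. If $\beta$ is not constant on a closed interval $J$, then $\beta(J)\subseteq\rho\gamma(J)\subseteq\gamma(J)$. The last inclusion holds because an arc between two points with different projections to $\Sigma$ passes through both projections.

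Project $\beta$ to $G$ and apply $\iota$. We get a path in $\iota\pi(M)$ from $\iota\pi p_1(z)$ to $\iota(u)$ whose diameter on each $J$ is at most $\diam s(z)(J)+2\eta$. Do this for $z_0$ and $z_1$ and for a sequence $\eta\to0$. The resulting paths are equicontinuous, and a subsequence converges to the required pair.
\end{proof}

\begin{corollary}\label{corarc}
Every categorical continuum $M\subseteq X$ is arcwise connected.
\end{corollary}

\begin{proof}
This is clear if $M=X$. Otherwise apply Lemma \ref{lemproj} to $M\times\{y\}$ with $y\notin M$.
\end{proof}

\begin{lemma}\label{lemwild}
For closed $A\subseteq X$ we have $\fw(A)\subseteq\fc(A)$, with equality if $A$ is locally connected. In particular $\fc(X)=\fw(X)$, and $\fc^k(X)=\fw^k(X)$ for all $k$ if $X$ is $\fw$-stable.
\end{lemma}

\begin{proof}
A loop that is essential in $A$ is essential in $X$ \cite[Corollary 3.3]{CC}, which gives the inclusion. If $A$ is locally connected and $x\in A\setminus\fw(A)$, then $x$ has a neighborhood in $A$ that is a Peano continuum without simple closed curves. Such a continuum is a dendrite or a point, so it is contractible.
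\end{proof}

\section{Iterated critical sets and LS-category}

The lower bounds follow by applying to critical sets the argument used for wild sets in \cite[Sections 4 and 5]{BP}.

\begin{lemma}\label{lemlower}
If $A=\fc^k(X)$ is non-empty, then
\[\cat(X)\ge k+\cat_X(A)\quad\text{and}\quad \tc_r(X)\ge rk+\tc_X(A^r).\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a grading of $X$ with categorical levels, and suppose $\lambda\le j$ on a closed set $B$. Then $B\cap\lambda^{-1}(j)$ is open in $B$ and categorical, so $\lambda\le j-1$ on $\fc(B)$. Applying this $k$ times gives the first inequality.

Now let $\lambda$ be a grading of $X^r$ whose levels admit motion plans, and suppose $\lambda\le j$ on a product $B_1\times\dots\times B_r$ of closed sets. Fix $b_i\in B_i$ for $i\ge2$. The set of $x\in B_1$ with $\lambda(x,b_2,\dots,b_r)=j$ is open in $B_1$, and its inclusion is homotopic to the constant map at $b_2$. Hence $\lambda\le j-1$ on $\fc(B_1)\times B_2\times\dots\times B_r$. Apply this $k$ times in each coordinate.
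\end{proof}

For the upper bounds we cut each difference $\fc^k(X)\setminus\fc^{k+1}(X)$ into categorical pieces along a zero-dimensional set. By Lemma \ref{lemzero}, that set can be added to the next difference at no cost.

\begin{lemma}\label{lemgrading}
Let $\crk(X)=n<\infty$, let $K$ be the nucleus, and let $\mathcal W$ be an open cover of $X\setminus K$. There is a grading $\ell$ of $X$ of length $n-1$ such that
\begin{enumerate}
\item the compact set $K'=\ell^{-1}(0)$ contains $K$, and $K'\setminus K$ is zero-dimensional;
\item for $j\ge1$, the level $\ell^{-1}(j)$ is a topological sum of categorical sets, each contained in a member of $\mathcal W$;
\item $K'\setminus Z_*$ is categorical for some compact zero-dimensional set $Z_*\subseteq K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_j=\fc^{n-1-j}(X)$, so that $D_0=K$ and $D_{n-1}=X$. Starting from $F_{n-1}=X$, we construct by downward induction closed sets $F_j\supseteq D_j$ such that $F_j\setminus D_j$ is zero-dimensional.

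Suppose $F_j$ is given, and put $T=F_j\setminus D_{j-1}$. If $O$ is a categorical open subset of $D_j$, then $O\cup(F_j\setminus D_j)$ is open in $F_j$, and it is categorical by Lemma \ref{lemzero}. These sets cover $T$, because $D_{j-1}=\fc(D_j)$. If $j\ge1$, intersect them with the members of $\mathcal W$ and apply Lemma \ref{lemcut} to the resulting cover of $T$. We get a zero-dimensional set $Z$, closed in $T$, such that $T\setminus Z$ is a sum as in (2). Put $F_{j-1}=D_{j-1}\cup Z$. This set is closed, since its complement $T\setminus Z$ in $F_j$ is open in $F_j$.

The grading defined by $F_0\subseteq\dots\subseteq F_{n-1}$ satisfies (1) and (2). The same step for $j=0$, with $D_{-1}=\emptyset$ and without $\mathcal W$, gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcat}]
Lemma \ref{lemlower} gives the lower bounds, including those for infinite rank. Let $\ell$ be as in Lemma \ref{lemgrading}, for any cover $\mathcal W$. If $K$ is categorical, then so is $K'$ by Lemma \ref{lemzero}, and $\ell$ shows that $\cat(X)\le n-1$. In general, the filtration $Z_*\subseteq K'\subseteq\{\ell\le1\}\subseteq\dots\subseteq X$ shows that $\cat(X)\le n$.
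\end{proof}

\section{Topological complexity of one-dimensional Peano continua}

Throughout this section, except in the final corollary, $X$ has finite critical rank $n$ and nucleus $K$. We begin with the upper bound conjectured in \cite{BP}. The idea is to compare the identity of $X$ with a map that factors through the circle and to plan the motion there. This follows the pattern of the triangle inequality for homotopic distance \cite{MM}.

\begin{proposition}\label{propcircle}
If $K$ deforms in $X$ into a simple closed curve, then $\tc_r(X)\le rn-1$.
\end{proposition}

\begin{proof}
The inclusion of $K$ is homotopic to $gf$ for some maps $f\colon K\to S^1$ and $g\colon S^1\to X$. Extend $f$ over $X$, and take $\ell$ from Lemma \ref{lemgrading}. On every level of $\ell$ the inclusion is homotopic to $gf$. On $K'$ this follows from Lemma \ref{lemzero}, and on the other levels both maps are null-homotopic.

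For $2\le i\le r$, define a grading $\mu_i$ of $X^r$ to be $0$ where $fp_i=fp_1$ and $1$ elsewhere. The grading
\[\ell p_1+\dots+\ell p_r+\mu_2+\dots+\mu_r\]
has length $r(n-1)+r-1=rn-1$. Consider a set on which every summand is constant. There the map $fp_i-fp_1$ to $S^1$ is either identically $0$ or omits $0$, so $fp_i\simeq fp_1$. Hence
\[p_i\simeq gfp_i\simeq gfp_1\simeq p_1\]
on this set. By Lemma \ref{lemsum}, every level admits a motion plan.
\end{proof}

The matching lower bound is the usual cup-length estimate \cite{Farber,Rudyak}.

\begin{lemma}\label{lemcup}
If $K$ contains a simple closed curve, then $\tc_X(K^r)\ge r-1$. If it contains two, then $\tc_X(K^r)\ge r$.
\end{lemma}

\begin{proof}
Let $T\subseteq K^r$ be a torus with a grading of length $m$ whose levels admit motion plans. Consider maps $T\to S^1$ of the form $\varphi=fp_i-fp_j$, where $f\colon X\to S^1$. On a level $B$, such a map is null-homotopic and so has a real lift. Since $B$ is closed in an open subset of $T$, the lift extends to a real function $\theta$ on that open set. Then $\varphi$ is null-homotopic on the open neighborhood of $B$ where $\varphi-\theta\ne\frac12$ in $S^1$. It follows that any product of $m+1$ classes $[\varphi]\in H^1(T)$ is zero.

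If $C\subseteq K$ is a simple closed curve, take $T=C^{r-1}\times\{x\}$ with $x\in K$, and let $f$ have degree one on $C$. The $r-1$ classes $[fp_i-fp_r]$, $i<r$, have non-zero product, so $m\ge r-1$.

If $C'\subseteq K$ is another simple closed curve, then each of $C,C'$ has a subarc missing the other. By Theorem \ref{thmext} we may take $f$ to vanish on $C'$, and find $f'$ that has degree one on $C'$ and vanishes on $C$. On $T=C^{r-1}\times C'$ the classes above together with $[f'p_r-f'p_1]$ have non-zero product, so $m\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstable}]
By Lemma \ref{lemwild}, $\crk(X)=n$ and $K=\fw^{n-1}(X)$. So $K$ is a finite disjoint union of Peano continua without wild points. Those that contain no simple closed curve are contractible.

If $K$ contains no simple closed curve, it is categorical, and $\tc_r(X)\le r(n-1)$ by Theorem \ref{thmcat} and \eqref{eqproduct}. The same two statements give $\tc_r(X)\le rn$ in all cases.

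Suppose that $K$ contains exactly one simple closed curve $C$. A one-dimensional Peano continuum without wild points deformation retracts onto a finite graph (\cite{CM}; see \cite[Theorem 3.9]{BP}). So the component containing $C$ deformation retracts onto $C$, and $K$ deforms in $X$ into $C$. Proposition \ref{propcircle} gives $\tc_r(X)\le rn-1$.

In each case the reverse inequality follows from Lemmas \ref{lemlower} and \ref{lemcup}.
\end{proof}

For a general nucleus, a motion planner with two rules need not come from the circle. We show that it can nevertheless be used to save one rule on $X$.

\begin{proposition}\label{propextend}
If $\tc_X(K\times K)\le1$, then $\tc(X)\le2n-1$.
\end{proposition}

\begin{proof}
Choose a countable, locally finite open cover $\mathcal W$ of the space $X\setminus K$ by non-empty sets $W$ with $\varepsilon_W:=d(W,K)>0$ and $\diam W\le\varepsilon_W$. Let $k_W$ be a point of $K$ nearest to $W$. Then
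\begin{equation}\label{eqnear}
d(y,k_W)\le2\varepsilon_W\le2d(y,K)\quad\text{for }y\in\ov W.
\end{equation}
Take $\ell$, $K'$ and $Z_*$ from Lemma \ref{lemgrading}. By Lemma \ref{lemzero} there is a retraction $K'\to K$, and it is homotopic in $X$ to the inclusion. Pulling back along this retraction in both coordinates, we find a closed set $A\subseteq K'\times K'$ such that $A$ and $(K'\times K')\setminus A$ admit motion plans.

We first approximate slices of $A$ by zero-dimensional sets. The slice $E_W=\{x\in K'\mid(x,k_W)\in A\}$ has categorical complement in $K'$. Choose an open set $N_W\supseteq E_W$ of $K'$ that has zero-dimensional boundary in $K'$ and whose closure lies within $\varepsilon_W$ of $E_W$. If $E_W$ is empty, take $N_W$ empty. Put
\[Z_W=\partial N_W\cup(Z_*\cap\ov{N_W}).\]
This set is compact and zero-dimensional, and it lies within $\varepsilon_W$ of $E_W$. Its complement in $K'$ is categorical, being the topological sum of $N_W\setminus Z_*$ and $K'\setminus\ov{N_W}$. Define $Z'_W$ in the same way from the slice $\{y\in K'\mid(k_W,y)\in A\}$. Let $Z$ be the union of $K'\setminus K$ and all the sets $Z_W$ and $Z'_W$. It is a countable union of zero-dimensional compacta, so it is zero-dimensional.

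Now put
\[A^+=A\cup\bigcup_{W\in\mathcal W}\big((Z_W\times\ov W)\cup(\ov W\times Z'_W)\big).\]
This set is closed in $X\times X$. To see this, suppose that points $(x_i,y_i)\in Z_{W_i}\times\ov{W_i}$ converge to $(x,y)$. If $y\notin K$, then $(x,y)\in A^+$ by local finiteness. If $y\in K$, then \eqref{eqnear} gives $\varepsilon_{W_i}\to0$ and $k_{W_i}\to y$, so $(x,y)\in A$. The other terms are symmetric.

Let $\mu$ be $0$ on $A^+$ and $1$ elsewhere. The grading $\ell p_1+\ell p_2+\mu$ has length $2n-1$. By Lemma \ref{lemsum}, it remains to find a motion plan on each set
\[B=\{(x,y)\mid \ell(x)=i,\ \ell(y)=j,\ \mu(x,y)=e\}.\]

\textbf{Case (1):} $i,j\ge1$. Then $B$ lies in a product of categorical sets.

\textbf{Case (2):} $i=j=0$. If $e=1$, then $B\subseteq(K'\times K')\setminus A$. If $e=0$, then $B$ is the union of the closed set $A$ and a subset of the zero-dimensional set $Z\times Z$, so Lemma \ref{lemzero} applies.

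\textbf{Case (3):} $i=0$ and $j\ge1$, or the reverse, which is symmetric. Here $p_2$ is null-homotopic on $B$, and we show that $p_1$ is too. If $e=0$, then $p_1(B)\subseteq Z$, because $y\notin K'$ for $(x,y)\in B$. If $e=1$, write $\ell^{-1}(j)$ as a topological sum of sets $P$, each contained in some $W\in\mathcal W$. Then $B$ is the topological sum of the sets $B\cap(K'\times P)$, and $p_1$ maps each of these into a categorical set $K'\setminus Z_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtc}]
Put $\tau=\tc_X(K\times K)$. Lemma \ref{lemlower}, \eqref{eqproduct} and Theorem \ref{thmcat} give
\[2n-2+\tau\le\tc(X)\le2\,\cat(X)\le2n.\]
So $\tau\le2$, and the formula holds when $\tau=2$. It holds when $\tau=1$ by Proposition \ref{propextend}. A motion plan on $K\times K$ restricts on a slice to a contraction of $K$ in $X$, so $\tau=0$ exactly when $K$ is categorical. In that case $2\,\cat(X)=2n-2$.
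\end{proof}

\begin{corollary}
One-dimensional Peano continua $X$ and $Y$ with homeomorphic non-empty wild sets have the same category and the same topological complexity.
\end{corollary}

\begin{proof}
By Theorem \ref{thmext}, a homeomorphism $\fw(X)\to\fw(Y)$ and its inverse extend to maps $X\to Y$ and $Y\to X$. So the homeomorphism preserves categorical sets and sets admitting motion plans, in both directions. In particular it carries $\fc^k(X)$ onto $\fc^k(Y)$ for $k\ge1$. Now apply Theorems \ref{thmcat} and \ref{thmtc}.
\end{proof}

\section{Motion planning on the nucleus}

We now study what the inequality $\tc_X(K\times K)\le1$ implies for a compact set $K\subseteq X$. When $K$ contains a simple closed curve, the answer comes from the following lemma.

\begin{lemma}\label{lemdescent}
Let $K\subseteq X$ be compact and let $u,v\colon K\to X$ be maps. Let $\psi\colon K\times[a,b]\to\bbr$ be a map with $\psi(x,a)\le0$ and $\psi(x,b)\ge1$ for all $x$. If $(x,t)\mapsto u(x)$ and $(x,t)\mapsto v(x)$ are homotopic on $O=\{0<\psi<1\}$, then $u\simeq v$.
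\end{lemma}

\begin{proof}
Let $s(x,t)$, for $(x,t)\in O$, be a continuous family of paths from $u(x)$ to $v(x)$. Choose $a=t_0<\dots<t_N=b$ so that $\psi$ varies by less than $\frac13$ on each set $\{x\}\times[t_{i-1},t_i]$. Write $s_i(x)=s(x,t_i)$ where this is defined. For a word $e=(e_0,\dots,e_N)$ of zeros and ones, let $V_e$ be the set of $x\in K$ such that
\[\psi(x,t_i)<\tfrac23\ \text{ whenever }e_i=0,\qquad \psi(x,t_i)>\tfrac13\ \text{ whenever }e_i=1.\]
These open sets cover $K$. If $V_e\ne\emptyset$, then $e_0=0$ and $e_N=1$. So the indices $i$ with $e_{i-1}\ne e_i$ form a list $i_1<\dots<i_{2k+1}$ of odd length, and $V_e\times\{t_i\}\subseteq O$ for each of them. The alternating concatenation
\[H_e=s_{i_1}\cdot s_{i_2}^{-1}\cdot s_{i_3}\cdots s_{i_{2k}}^{-1}\cdot s_{i_{2k+1}}\]
is therefore a homotopy from $u$ to $v$ over $V_e$.

We claim that over $V=V_e\cap V_{e'}$ one can deform $H_e$ to $H_{e'}$ through homotopies from $u$ to $v$. Assume $V\neq\emptyset$, and pass from $e$ to $e'$ by changing one letter at a time. Every intermediate word $e''$ has $V\subseteq V_{e''}$. If the $i$-th letter is changed, then $0<i<N$ and $\frac13<\psi(x,t_i)<\frac23$ on $V$. Thus $V\times[t_i,t_{i+1}]\subseteq O$, and $s$ deforms $s_i$ to $s_{i+1}$ over $V$. The change either exchanges a factor $s_i^{\pm1}$ with $s_{i+1}^{\pm1}$, or inserts or deletes an adjacent pair $s_i^{\pm1}\cdot s_{i+1}^{\mp1}$. This proves the claim.

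Since $\dim K\le1$, the cover $\{V_e\}$ has a finite open refinement $U_1,\dots,U_m$ without triple intersections. Let $\{\phi_j\}$ be a partition of unity with supports in the sets $U_j$, and let $H_j$ be the restriction to $U_j$ of some $H_e$. For $j<l$, fix a deformation from $H_j$ to $H_l$ over $U_j\cap U_l$, parametrized by $\ui$. Use $H_j$ where $\phi_j=1$, and use stage $\phi_l(x)$ of that deformation at points $x\in\operatorname{supp}\phi_j\cap\operatorname{supp}\phi_l$. These rules agree on the overlaps of a finite closed cover of $K$, so they define a homotopy from $u$ to $v$.
\end{proof}

\begin{proposition}\label{propconverse}
Let $K\subseteq X$ be compact and let $C\subseteq X$ be a simple closed curve. If $\tc_X(K\times C)\le1$, then $K$ deforms in $X$ into $C$.
\end{proposition}

\begin{proof}
Let $g\colon S^1\to C$ be a homeomorphism, and let $f\colon X\to S^1$ extend its inverse. Identify $K\times S^1$ with $K\times C$ by $(x,t)\mapsto(x,g(f(x)+t))$. There is a closed set $A\subseteq K\times S^1$ such that the maps $x$ and $g(f(x)+t)$ are homotopic on $A$ and on its complement.

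Composing with $f$, we see that the coordinate $t$ is null-homotopic on $A$. Lift it to a real function on $A$, and extend the lift to $\theta\colon K\times S^1\to\bbr$. Define $\psi(x,t)=t-\theta(x,t\bmod1)$ on $K\times[-R,R]$, where $R=1+\max|\theta|$. This function takes integer values over $A$, so $O=\{0<\psi<1\}$ lies over the complement of $A$. On $O$ we therefore have $x\simeq g(f(x)+t)\simeq gf(x)$, where the second homotopy shrinks the real number $t$ to $0$. By Lemma \ref{lemdescent}, the inclusion of $K$ is homotopic to $gf$.
\end{proof}

When $K$ contains no simple closed curve we use a form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{lemcross}
Let $M,M'\subseteq X$ be continua, let $x_0,x_1\in M$, and let $a,b\in M'$ be distinct. Suppose that $\psi\colon M\times M'\to\ui$ is continuous and equals $i$ on $\{x_i\}\times M'$ for $i=0,1$. Then $\psi^{-1}(\frac12)$ contains a continuum that meets both $M\times\{a\}$ and $M\times\{b\}$.
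\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lemwire} gives a map $\phi\colon M\times M'\to\ui$ that is $0$ on $M\times\{a\}$ and $1$ on $M\times\{b\}$, such that $(\psi,\phi)$ omits $(\frac12,\frac12)$. Extend $\psi$ and $\phi$ over $X\times X$. Since $X$ is locally path-connected, we can join $x_0$ to $x_1$ and $a$ to $b$ by paths in arbitrarily small neighborhoods of $M$ and $M'$. Compose $(\psi,\phi)$ with the product of two such paths. We obtain a map on a square that omits $(\frac12,\frac12)$, while $\psi-\frac12$ has opposite signs on one pair of opposite sides and $\phi-\frac12$ has opposite signs on the other. This contradicts the Poincar\'e--Miranda theorem.
\end{proof}

\begin{proposition}\label{propchains}
Let $K\subseteq X$ be compact with $\tc_X(K\times K)\le1$, and let $\varepsilon>0$. For $x,y\in K$, let $\delta(x,y)$ be the least $k$ for which there are points $x=y_0,\dots,y_k=y$ and continua $L_1,\dots,L_k\subseteq K$ of diameter at most $\varepsilon$ with $y_{i-1},y_i\in L_i$. Put $\delta(x,y)=\infty$ if there is no such chain. Then $\delta$ is bounded on the set of pairs that lie in a common component of $K$.
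\end{proposition}

\begin{proof}
The function $\delta$ is symmetric and satisfies the triangle inequality. The sets $\{\delta\le k\}$ are closed, because the space of subcontinua of $K$ is compact. The balls $B_k(x)=\{y\mid\delta(x,y)\le k\}$ are continua.

Let $A\subseteq K\times K$ be a closed set such that $A$ and $U=(K\times K)\setminus A$ admit motion plans. The paths of a motion plan are equicontinuous over any compact set. So Lemma \ref{lemproj}, applied in either coordinate, has the following consequence for $S=A$ and for $S=U$.
\begin{itemize}
\item[$(*)$] For each compact $Q\subseteq S$ there is an integer $N(Q)$ with this property: if $z,z'\in Q$ lie on a continuum in $S$ whose two projections are disjoint, then $\delta(p_iz,p_iz')\le N(Q)$ for $i=1,2$.
\end{itemize}
Put $N=N(A)$, and suppose that the conclusion fails.

\textbf{Step (1):} We find continua $M,M_1,M_2,\ldots\subseteq K$ and points $x_0,x_1\in M$ and $a_k,b_k\in M_k$ such that
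\[\delta(x_0,x_1)>N,\qquad\delta(a_k,b_k)\ge k,\qquad a_k\to a,\qquad b_k\to b,\]
and such that $M$ misses every $M_k$ and the set $E=B_N(a)\cup B_N(b)$.

Suppose first that $\delta$ takes arbitrarily large finite values. Call a chain $L_1,\dots,L_k$ as above \emph{minimal} if $\delta(y_0,y_k)=k$. Consecutive links of a minimal chain form a minimal chain, and a set of $\delta$-diameter $D$ meets at most $D+2$ links. Hence, given finitely many $\delta$-bounded sets and a prescribed length, every sufficiently long minimal chain has a subchain of that length which misses those sets. We can therefore choose inductively minimal chains of lengths $1,2,\dots$ whose unions $M_k$ are pairwise disjoint. Pass to a subsequence along which their end points $a_k$ and $b_k$ converge. One of the chains has a subchain of length $N+1$ that misses $E$. Let $M$ be the union of this subchain and $x_0,x_1$ its end points, and delete that chain from the sequence.

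Suppose instead that the finite values of $\delta$ are bounded. Then $\delta<\infty$ is a closed equivalence relation whose classes are continua, and some component of $K$ contains more than one class. The quotient of $K$ is thus a compactum that contains a non-degenerate continuum, and hence two disjoint ones. Their preimages $M$ and $M'$ are continua, since the quotient map is monotone. Choose inequivalent points $x_0,x_1\in M$ and inequivalent points $a,b\in M'$, and put $M_k=M'$, $a_k=a$, $b_k=b$. Here $E\subseteq M'$.

\textbf{Step (2):} We construct a compact set $Q\subseteq U$ that violates $(*)$. Let $E^+$ be a compact neighborhood of $E$ in $K$ that misses $M$. By $(*)$, no continuum in $A\cap(M\times E^+)$ meets both $\{x_0\}\times E^+$ and $\{x_1\}\times E^+$. Lemma \ref{lemwire} gives a map $\psi\colon M\times E^+\to\ui$ that equals $i$ on $\{x_i\}\times E^+$ and takes only the values $0,1$ at points of $A$. Put $Q=\psi^{-1}(\frac12)$.

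Since $\{\delta\le N\}$ is closed, we can fix $k>N(Q)$ with $B_N(a_k)\cup B_N(b_k)\subseteq E^+$. Let $R=M\times\{a_k,b_k\}$, and consider the disjoint closed sets
\[P_i=(\{x_i\}\times M_k)\cup(R\cap\psi^{-1}(i)),\qquad i=0,1.\]
We claim that no continuum in $F=A\cap(M\times M_k)$ meets both. If such a continuum missed $R$, its first projection would contain $x_0$ and $x_1$, contrary to $(*)$. If it met $R$, it would lie in $M\times E^+$ by $(*)$. Then $\psi$ would be constant on it, whereas $\psi=i$ on $P_i\cap(M\times E^+)$.

By Lemma \ref{lemwire} there is a map $F\cup P_0\cup P_1\to\{0,1\}$ that equals $i$ on $P_i$. It agrees with $\psi$ on the part of its domain in $R$, since $F\cap R\subseteq P_0\cup P_1$. So this map and $\psi|_R$ have a common extension $\psi'\colon M\times M_k\to\ui$. The set $\{\psi'=\frac12\}$ lies in $U$ and meets $R$ only in points of $Q$. By Lemma \ref{lemcross} it contains a continuum that meets $M\times\{a_k\}$ and $M\times\{b_k\}$. Now $(*)$ gives $\delta(a_k,b_k)\le N(Q)<k$, a contradiction.
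\end{proof}

\begin{corollary}\label{corforest}
Let $K\subseteq X$ be compact with $\fc(K)=\emptyset$ and $\tc_X(K\times K)\le1$. Then every subcontinuum of $K$ is arcwise connected. If $K$ contains no simple closed curve, it is a uniform forest.
\end{corollary}

\begin{proof}
All sufficiently small subcontinua of $K$ are categorical, and hence arcwise connected by Corollary \ref{corarc}. Applying Proposition \ref{propchains} to a subcontinuum in place of $K$ gives the first assertion.

If $K$ contains no simple closed curve, an arc in $K$ is determined by its end points. It therefore lies in every subcontinuum that contains its end points, and it meets every subcontinuum in a connected set. So the links of a chain from Proposition \ref{propchains} cover it by a bounded number of subarcs of diameter at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnucleus}]
If $K$ deforms into a simple closed curve $C\subseteq K$, then $\tc(X)=2n-1$ by Proposition \ref{propcircle} and Lemmas \ref{lemlower} and \ref{lemcup}. Conversely, suppose that $\tc(X)\ne2n$. Then $\tc_X(K\times K)\le1$ by Theorem \ref{thmtc}. Since $K$ is not a uniform forest, Corollary \ref{corforest} shows that it contains a simple closed curve $C$. By Proposition \ref{propconverse}, $K$ deforms into $C$.
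\end{proof}

In the examples we specify a one-dimensional compactum $K$ and let $X$ be any one-dimensional Peano continuum with $\fw(X)=K$. Such an $X$ exists by \cite[Theorem 1.2]{BM}. In every case $\fw(K)=\emptyset$, so $\wrk(X)=2$.

\begin{example}\label{exunstable}
Let $K$ be the dyadic solenoid, or the union of a circle and a ray that spirals onto it. Locally, $K$ is the product of an interval and a zero-dimensional set, so $\fc(K)=\emptyset$. Since the continuum $K$ is not arcwise connected, Corollary \ref{corforest} gives $\tc_X(K\times K)\ge2$. Thus $\cat(X)=2$ and $\tc(X)=4$. The formula of Theorem \ref{thmstable} would predict $\tc(X)=2$ for the solenoid and $\tc(X)=3$ for the spiral.

Now let $K$ be the pseudo-arc. Every non-empty open subset of $K$ contains a non-degenerate continuum, and $K$ contains no arc. So $\fc(K)=K$ by Corollary \ref{corarc}, and $\cat(X)=\tc(X)=\infty$.
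\end{example}

\begin{example}\label{exzigzag}
In the plane, let $L$ be the segment from $v=(0,0)$ to $u=(0,1)$. For $k\ge1$, let $\Lambda_k$ be the arc formed by the two segments from $u_k=(\frac1{2k},1)$ to $(\frac1{2k},0)$ and to $(\frac1{2k+1},0)$. Let $V_k$ and $v_k$ be the images of $\Lambda_k$ and $u_k$ under the half-turn about the midpoint of $L$. Put
\[K^+=L\cup\bigcup_k\Lambda_k,\qquad K^-=L\cup\bigcup_kV_k,\qquad K=K^+\cup K^-.\]
Then $K$ is a uniform forest whose components are arcs. We show that $\cat(X)=2$ and $\tc(X)=3$.

Let $h\colon K\to\ui$ be the height. Sliding up or down along the segments deforms each of $\{h>0\}$, $\{h<1\}$ and $K^-$ into a countable set. So these three sets are categorical. In particular $\crk(X)=2$ and $K$ is the nucleus.

\emph{$K$ is not categorical.} This is a version of Oversteegen's theorem that continua of type N are not contractible \cite{Oversteegen}. Suppose that $H\colon K\times\ui\to X$ contracts $K$ to the midpoint of $L$. Let $F$ be the preimage of $u_k$ in the square $\Lambda_k\times\ui$. We claim that the component of $(u_k,0)$ in $F$ meets one of the two sides that lie over the end points of $\Lambda_k$.

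If not, Lemma \ref{lemwire} gives an open neighborhood $O$ of $(u_k,0)$ in the square that misses those sides and the top, and whose relative boundary $\partial O$ misses $F$. Choose a subarc $J\subseteq\Lambda_k$ around $u_k$ that misses $H(\partial O)$. Then $J\times\{0\}\subseteq O$. By Theorem \ref{thmext} there is a map $f\colon X\to S^1$ that wraps $J$ once around the circle and vanishes on $H(\partial O)$ and on $\Lambda_k\setminus J$. The map that equals $fH$ on $O$ and $0$ elsewhere is continuous on the square and has degree $\pm1$ on its boundary. This is impossible, and the claim follows.

A limit of these components is a continuum in $L\times\ui$ that joins $(u,0)$ to $\{v\}\times\ui$ and on which $H=u$. By symmetry, there is also a continuum that joins $(v,0)$ to $\{u\}\times\ui$ and on which $H=v$. The two continua join alternating pairs of boundary points of a square, so they meet. This is a contradiction.

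\emph{Two rules suffice on $K\times K$.} Let
\[A_1=\big(K^+\times h^{-1}(\tfrac13)\big)\cup\big(L\times h^{-1}[\tfrac13,\tfrac23]\big)\cup\big(K^-\times h^{-1}(\tfrac23)\big),\]
let $A_2$ be obtained from $A_1$ by exchanging the coordinates, and put $A=A_1\cup A_2$. The complement of $A_1$ is the disjoint union of the two open sets of pairs $(x,y)$
\begin{gather*}
\{h(y)<\tfrac13\}\cup\{x\notin K^+,\ h(y)<\tfrac23\},\\
\{h(y)>\tfrac23\}\cup\{x\notin K^-,\ h(y)>\tfrac13\}.
\end{gather*}
The projection $p_2$ is null-homotopic on each of them. By symmetry, both projections are null-homotopic on the complement of $A$.

For $(x,y)\in A$, let $t$ be the point of $\ui$ nearest to $3h(y)-1$, and slide $x$ linearly along its segment to the height $\min\{1,\,1-t+3h(x)\}$. This height is $1$ if $h(x)\ge\frac13$. If $h(x)<\frac13$, then $(x,y)\in A_1$, so $t=0$ when $x\in\Lambda_k$ and $t=1$ when $x\in V_k$. Thus the vertices $u_k$ and $v_k$ do not move, and the slide is well defined and continuous. It deforms $p_1|_A$ into $K^-\cup\{u_1,u_2,\dots\}$, which is categorical by Lemma \ref{lemzero}. So $p_1$ is null-homotopic on $A$, and by symmetry so is $p_2$.

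Hence $\tc_X(K\times K)=1$. Theorems \ref{thmcat} and \ref{thmtc} give $\cat(X)=2$ and $\tc(X)=3$.
\end{example}

\end{document}
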